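\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\HT}{\mathcal{H}}
\newcommand{\bdd}{\partial}

\begin{document}

\title{Heegaard trees of hyperbolic 3-manifolds and prescribed stable genera}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The isotopy classes of Heegaard surfaces in a closed orientable 3-manifold form a tree whose edges are stabilizations. We show that every finite rooted tree is, for each large $G$, exactly the part of this tree in genus at most $G$ for some closed hyperbolic 3-manifold. In particular every finite integer valued ultrametric is the table of stabilization numbers of the minimal genus Heegaard surfaces of such a manifold.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed orientable 3-manifold. Form a graph $\HT(M)$ with a vertex for each isotopy class of unoriented Heegaard surfaces in $M$ and an edge from each surface to its stabilization. By the theorem of Reidemeister~\cite{Re} and Singer~\cite{Si} this graph is a tree, which Moriah and Sedgwick~\cite{MS} call the \emph{Heegaard tree} of $M$. Its leaves are the unstabilized surfaces. The genus at which the paths from two vertices meet is their \emph{stable genus}. In this paper we ask what shapes the tree can have.

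The tree is a ray for $S^3$~\cite{Wa} and for lens spaces~\cite{BO}. For Seifert fibered spaces~\cite{Sc2}, and for the infinite family of splittings studied in~\cite{Se}, two surfaces become isotopic after one stabilization of the larger. Pairs that need many stabilizations were found by Hass, Thompson and Thurston~\cite{HTT} for oriented surfaces and by Bachman~\cite{Ba} and Johnson~\cite{J1} for unoriented ones, and Takao~\cite{Ta} computed the stable genus exactly for certain pairs in connected sums. In the other direction, Johnson~\cite{J2} bounded the stable genus by a linear function of the two genera. These results concern two branches at a time. We prescribe all the branches up to a given genus, and the genera at which they meet.

Write $\HT_G(M)$ for the subgraph spanned by the surfaces of genus at most $G$. It is a rooted forest whose roots are the surfaces of genus $G$.

\begin{thm}\label{thm:main}
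Let $T$ be a finite rooted tree with $E$ edges and let $G\geq 5E+2$. There is a closed orientable hyperbolic 3-manifold $M$ such that $\HT_G(M)$ is isomorphic to $T$ as a rooted tree.
\end{thm}

Li~\cite{Li} proved that $\HT_G(M)$ is finite when $M$ is hyperbolic. Our theorem shows that there is no other restriction on its shape.

\begin{cor}\label{cor:forest}
A nonempty rooted forest is isomorphic to $\HT_G(M)$ for some $G$ and some closed orientable hyperbolic 3-manifold $M$ if and only if it is finite.
\end{cor}

The number of stabilizations needed to make two surfaces of the same genus isotopic is an ultrametric. It too is arbitrary.

\begin{cor}\label{cor:ultra}
Let $\rho$ be an integer valued ultrametric on $\{1,\dots,m\}$. There is a closed orientable hyperbolic 3-manifold with exactly $m$ isotopy classes $S_1,\dots,S_m$ of minimal genus Heegaard surfaces, such that $S_i$ and $S_k$ first become isotopic after $\rho(i,k)$ stabilizations.
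\end{cor}

We make no claim about surfaces of genus greater than $G$, so we do not determine which infinite trees occur as all of $\HT(M)$. However, by attaching a long stem to the root of $T$ one can rule out further branches over any prescribed finite range of genera.

Our manifolds are cyclic chains of pieces with high distance Heegaard splittings. An unstabilized surface of low genus is obtained by amalgamating these splittings after doubling one of the surfaces between the pieces. To pass from one such surface to another, the doubling has to move along the chain, and the genus this requires follows the genera of the surfaces it crosses. We choose those genera to trace the outline of $T$.

Section~\ref{sec:prel} collects background and defines spanning. In Section~\ref{sec:genus} we use linking numbers to bound the genus of a surface that spans a product region twice. In Section~\ref{sec:distance} we show that such a surface appears whenever an isotopy reverses the direction of spanning. This step is the method of Johnson~\cite{J1} and Johnson--Tomova~\cite{JT}. We build the manifolds in Section~\ref{sec:build}, classify their low genus Heegaard surfaces in Section~\ref{sec:classify}, and prove the results above in Section~\ref{sec:stable}.

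\section{Preliminaries}\label{sec:prel}

All manifolds are compact and orientable. Homology, intersection numbers and linking numbers have coefficients in $\mathbb{Z}/2$.

\subsection{Heegaard splittings and distance}
Let $N=U\cup_H U'$ be a Heegaard splitting in which neither compression body is a product. It is \emph{strongly irreducible} if every compressing disk for $H$ in $U$ meets every compressing disk in $U'$. When $g(H)\geq 2$, its \emph{distance} $d(H)$ is the distance in the curve complex of $H$ between the set of curves bounding disks in $U$ and the set of curves bounding disks in $U'$~\cite{He}. We will use the following known results.

\begin{thm}\label{thm:known}
Suppose that $H$ is a Heegaard surface for $N$ with $d(H)\geq 3$.
\begin{enumerate}
\item \textup{(Haken; Casson--Gordon~\cite{CG})} $N$ is irreducible and $\bdd N$ is incompressible.
\item \textup{(Hartshorn~\cite{Ha}; Scharlemann~\cite{Sch})} If $Q$ is a connected, properly embedded, incompressible surface in $N$ that is not boundary parallel, then $d(H)\leq 2-\chi(Q)$.
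\item \textup{(Scharlemann--Tomova~\cite{STo})} A Heegaard surface for $N$ of genus less than $d(H)/2$ is obtained from $H$ by stabilizations and boundary stabilizations. In particular, if it is strongly irreducible then it is isotopic to $H$.
\end{enumerate}
\end{thm}

Large distance is compatible with any homological requirement on the gluing.

\begin{lemma}\label{lem:glue}
Let $U$ be a compression body, not a product, with $\bdd_+U=H$ of genus $b\geq 2$. Let $L\neq 0$ be an isotropic subspace of $H_1(H)$. We can attach a compression body $U'$ along $H$ so that its meridians span $L$ and $d(H)$ is as large as we wish. Here $\bdd_-U'$ is connected of genus $b-\dim L$, or is empty if $\dim L=b$.
\end{lemma}

\begin{proof}
The mapping class group of $H$ surjects onto $\mathrm{Sp}(2b,\mathbb{Z}/2)$, which is transitive on the isotropic subspaces of each dimension. So some gluing has the required meridians. Fill the negative boundaries of $U$ and $U'$ with handlebodies. This only enlarges the two sets of disks. By~\cite{He,AS} there is a pseudo-Anosov map $\psi$ such that the distance of the splitting reglued by $\psi^n$ tends to infinity with $n$. Take $n$ large and such that $\psi^n$ acts trivially on $H_1(H)$.
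\end{proof}

\subsection{Amalgamation}
A \emph{generalized splitting} of $M$ cuts it along closed \emph{thin} surfaces into blocks. Each block has a Heegaard surface, called \emph{thick}, which divides it into a lower and an upper compression body. Each thin surface has an upper compression body on one side and a lower one on the other, and the resulting order relation on the blocks has no cycles.

Such a splitting is described by a Morse function $h$ for which the thick and thin surfaces are components of regular levels. For a generic gradient, let $\Gamma_-$ be the union of the descending manifolds of the critical points of index $0$ and $1$. Let $\Gamma_+$ be the union of the ascending manifolds of those of index $2$ and $3$. These graphs are the spines of a Heegaard splitting $M=V\cup_\Sigma W$, the \emph{amalgamation}. It is well defined up to isotopy and may be formed in stages~\cite{Sc1,La}. Stabilizing a thick surface stabilizes $\Sigma$, and exchanging all upper and lower sides exchanges $V$ and $W$. Counting critical points gives
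\begin{equation}\label{eq:genus}
g(\Sigma)-1=\sum_{H\ \mathrm{thick}}(g(H)-1)-\sum_{F\ \mathrm{thin}}(g(F)-1).
\end{equation}

\begin{thm}[Scharlemann--Thompson~\cite{ST2}; see also~\cite{Sc1}]\label{thm:untel}
Let $\Sigma$ be an unstabilized Heegaard surface in a closed irreducible 3-manifold other than $S^3$. Then $\Sigma$ is the amalgamation of a generalized splitting whose thin surfaces are incompressible, whose thick surfaces are strongly irreducible in their blocks, and in which no compression body is a product. All these surfaces have genus at most $g(\Sigma)$.
\end{thm}

\subsection{Doubled surfaces}
A \emph{spine} of a closed connected surface $F$ is a graph in $F$ whose complement is a disk. If $F$ lies in a 3-manifold, the boundary of a regular neighborhood of a spine of $F$ is the \emph{double} of $F$. It consists of two copies of $F$ joined by a tube, so it has genus $2g(F)$ and does not depend on the spine. By~\cite{ST1}, the only unstabilized Heegaard surfaces of $F\times I$ are the middle level and its double. The double has both boundary components on the same side.

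Similarly, the double of a Heegaard surface of $N$ is again a Heegaard surface of $N$. The next lemma is a version of the usual way of flipping a splitting by doubling its genus; compare~\cite{HTT,MS}.

\begin{lemma}\label{lem:double}
Let $N=U\cup_H U'$ with $F=\bdd_-U$ connected and nonempty. Add a collar $F\times I$ to $N$ and split it by the double of $F$, with the handlebody as the lower side. Amalgamate this splitting with $H$, taking $U$ as the lower side. After $g(H)-g(F)$ stabilizations the result is isotopic to the double of $H$.
\end{lemma}

\begin{proof}
Write $U$ as a collar of $F$ with $g(H)-g(F)$ one-handles attached, all with their feet near a base point. Choose a spine $\Gamma'$ of $H$ consisting of a spine of $F$ together with a longitude and a meridian for each handle. Let $\Gamma$ be $\Gamma'$ without the meridians. A neighborhood of $\Gamma$ is a neighborhood of the spine of $F$ with the one-handles of $U$ attached, and this is the lower handlebody of the amalgamation. The meridians bound disks in $U$ whose interiors miss $\Gamma'$ and each other. Adding each meridian to $\Gamma$ is therefore a stabilization.
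\end{proof}

\subsection{Spanning}
Let $N\subset M$ be a submanifold with a Heegaard surface $H$. The complement in $N$ of the spines of the two compression bodies is a product $H\times(-1,1)$. We write $H^t$ for $H\times\{t\}$.

Let $M=V\cup_\Sigma W$ be a Heegaard splitting with its sides ordered. We say that $H^t$ is \emph{mostly in $V$} if the interior of $V$ contains a spine of $H^t$, and likewise for $W$. These conditions survive small perturbations. They exclude each other, since any two spines of $H^t$ intersect. Following~\cite{J1,JT}, the splitting \emph{spans $H$ positively} if $H^t$ is mostly in $V$ and $H^{t'}$ is mostly in $W$ for some $t<t'$. It \emph{spans $H$ negatively} if this holds for some $t>t'$. It \emph{spans $H$ twice} if there are $t_-<t_0<t_+$ such that $H^{t_0}$ is mostly in one handlebody and both $H^{t_\pm}$ are mostly in the other.

\begin{lemma}\label{lem:amalspan}
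Let $H$ be a thick surface of a generalized splitting, with $t$ increasing from the lower side to the upper side. The amalgamation, and each of its stabilizations, can be isotoped to span $H$ positively.
\end{lemma}

\begin{proof}
We may assume that $h$ is an increasing function of $t$ on $H\times[-\frac12,\frac12]$ and vanishes on $H^0$. Choose spines $K_\pm$ of $H^{\pm1/2}$ that miss $\Gamma_-\cup\Gamma_+$. The flow of $h\nabla h$ descends where $h<0$ and ascends where $h>0$. It eventually carries $K_-$ into any given neighborhood of $\Gamma_-$ and $K_+$ into any given neighborhood of $\Gamma_+$. The inverse isotopy moves the splitting to a position with $K_-\subset\operatorname{int}V$ and $K_+\subset\operatorname{int}W$. Stabilizations can then be made in a small ball missing $K_\pm$.
\end{proof}

\section{Spanning twice and bounds on genus}\label{sec:genus}

A surface that spans $H$ twice compresses to two copies of $H$, and this is the source of the genus bounds in~\cite{J1,JT}. We need a bound that also counts the handles in the rest of the manifold.

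\begin{thm}\label{thm:link}
If a Heegaard splitting $M=V\cup_\Sigma W$ of a closed manifold spans $H$ twice, then
\[
g(\Sigma)\geq \dim H_1(M)+\dim\ker\big(H_1(H)\to H_1(M)\big).
\]
\end{thm}

\begin{proof}
We may assume that $H^{t_0}$ is mostly in $V$. Represent a basis of the kernel by cycles $y_1,\dots,y_k$ in $H^{t_0}\cap\operatorname{int}V$. Their classes lie in the kernel of the surjection $H_1(V)\to H_1(M)$, which has dimension $g(\Sigma)-\dim H_1(M)$. It suffices to show that they are independent in $H_1(V)$.

Suppose that a nonempty sum $y$ of these cycles bounds a chain in $V$. Choose $x\in H_1(H)$ with $x\cdot y=1$, and represent $x$ by cycles $x_\pm\subset H^{t_\pm}\cap\operatorname{int}W$. The cycle $x_-+x_+$ bounds a chain in $H\times[t_-,t_+]$, and this chain has intersection number $x\cdot y=1$ with $y$. The disjoint cycles $y$ and $x_-+x_+$ are both null-homologous in $M$, so their linking number is well defined and symmetric, and it equals $1$. But $y$ bounds a chain in $V$, which misses $x_-+x_+$. This is a contradiction.
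\end{proof}

\section{Isotopies and bounds on distance}\label{sec:distance}

In this section $N$ is a submanifold of a closed manifold $M$, the surface $\bdd N$ is incompressible in $M$, and $H$ is a Heegaard surface for $N$ of genus at least $3$. Let $\mathcal{D}_-$ and $\mathcal{D}_+$ be the sets of curves in $H$ that bound disks in the compression bodies on the sides $t<0$ and $t>0$. The arguments follow~\cite{J1,JT}. We give them in full, without seeking the best constant, because our surfaces may cross $\bdd N$ essentially.

\begin{lemma}\label{lem:split}
Let $\Sigma\subset M$ be a closed connected surface of genus $g\geq2$ and let $0<\tau<1$. Suppose that
\begin{enumerate}
\item the function $t$ has finitely many critical points on $\Sigma\cap(H\times[-\tau,\tau])$, and each of its levels is a graph whose components have Euler characteristic at least $-3$;
\item $\Sigma$ misses a curve of $\mathcal{D}_-$ in $H^{-\tau}$ and a curve of $\mathcal{D}_+$ in $H^{\tau}$.
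\end{enumerate}
If $d(H)>6g+2$, then for some regular value $t$ every curve of $\Sigma\cap H^t$ is inessential in $H^t$.
\end{lemma}

\begin{proof}
Suppose not, and write $d=d(H)$. For a regular value $t$, let $X_t$ be the nonempty set of isotopy classes of essential curves of $H$ that occur in $\Sigma\cap H^t$. It has diameter at most $1$. Let $\delta(t)$ be the distance from $X_t$ to $\mathcal{D}_-$. By (2), $\delta\leq1$ near $-\tau$ and $\delta\geq d-1$ near $\tau$.

Since $\chi(H)\leq-4$, no component of a critical level has only disks in its complement. Hence some essential curve misses that level, and so misses the nearby levels too. Thus $\delta$ changes by at most $2$ at each critical value. It follows that there are regular values $\alpha<\beta$ with $\delta(\alpha)\leq2$, with $\delta(\beta)\geq d-3$, and with $1\leq\delta(t)\leq d-2$ for all regular $t\in[\alpha,\beta]$.

For such $t$, we claim that a curve of $\Sigma\cap H^t$ that is essential in $H^t$ is essential in $\Sigma$. Otherwise take a counterexample that is innermost in $\Sigma$. The interior of the disk it bounds meets $H^t$ and $\bdd N$ only in curves that are inessential in those surfaces. Cutting and pasting gives a compressing disk for $H^t$ in $N$. So $X_t$ meets $\mathcal{D}_-$ or $\mathcal{D}_+$, and $\delta(t)=0$ or $\delta(t)\geq d-1$. This proves the claim.

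Now consider the curves at regular levels in $[\alpha,\beta]$ that are essential in $H$ and whose classes are not in $X_\alpha\cup X_\beta$. Suppose that two of them, $\gamma$ and $\gamma'$, cobound an annulus $A\subset\Sigma$. By the claim, the curves of $A\cap(H^\alpha\cup H^\beta)$ that are inessential in $A$ bound disks in $H^\alpha\cup H^\beta$. If some curve of this intersection were essential in $A$, the one nearest to $\gamma$ would be homotopic to $\gamma$ in $H\times[\alpha,\beta]$, contrary to the choice of $\gamma$. So there is no such curve, and $\gamma$ is homotopic to $\gamma'$ in $H\times[\alpha,\beta]$. Since $\Sigma$ contains at most $3g-3$ disjoint nonparallel essential curves, at most $3g-3$ classes outside $X_\alpha\cup X_\beta$ occur.

The classes in $X_\alpha$ have distance at most $3$ from $\mathcal{D}_-$, and those in $X_\beta$ have distance at least $d-3$. So on $[\alpha,\beta]$ the function $\delta$ takes at most $3g-3$ values in $\{4,\dots,d-4\}$. It also takes one of every two consecutive values in this set. Hence $\lfloor(d-7)/2\rfloor\leq3g-3$, which gives $d\leq6g+2$.
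\end{proof}

\begin{thm}\label{thm:twice}
Suppose that a Heegaard splitting of $M$ of genus $g\geq2$ spans $H$ positively and is isotopic, preserving the order of its sides, to one that spans $H$ negatively. If $d(H)>6g+2$, then it is isotopic to a splitting that spans $H$ twice.
\end{thm}

\begin{proof}
Extend the first splitting to a sweep-out and apply the isotopy. This gives splittings $V_{r,s}\cup_{\Sigma_{r,s}}W_{r,s}$ for $r\in[0,1]$ and $s\in(0,1)$. The handlebody $V_{r,s}$ increases with $s$ and shrinks to a graph as $s\to0$, while $W_{r,s}$ shrinks to a graph as $s\to1$. Some splitting with $r=0$ spans $H$ positively and some splitting with $r=1$ spans it negatively.

A level $H^t$ transverse to a graph has a spine that misses the graph. By compactness there is therefore an $\epsilon>0$ such that, for every $r$, some level is mostly in $W_{r,\epsilon}$ and some level is mostly in $V_{r,1-\epsilon}$. We restrict $s$ to $[\epsilon,1-\epsilon]$, with $\epsilon$ small enough to retain the two given splittings. All these properties survive small perturbations of the family of sweep-outs.

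We next arrange the hypotheses of Lemma~\ref{lem:split}. Fix an edge in the spine of each compression body of $N$. After a perturbation no $\Sigma_{r,s}$ contains either edge, so each $\Sigma_{r,s}$ misses a small meridian of each edge. By compactness, (2) holds for all $(r,s)$ with a single $\tau$ close to $1$. After a further perturbation, the restrictions of $t$ to the surfaces $\Sigma_{r,s}$ form a generic two-parameter family of functions over $[-\tau,\tau]$. In such a family~\cite{Ce} each function has finitely many critical points. A level contains at most three nondegenerate critical points, or a birth-death point and at most one nondegenerate point, or a single dovetail point. So a level has at most three vertices of valence four and none of higher valence, and (1) holds.

By Lemma~\ref{lem:split}, for every $(r,s)$ some level is mostly in $V_{r,s}$ or mostly in $W_{r,s}$. For fixed $r$ these two alternatives define nonempty open sets covering $[\epsilon,1-\epsilon]$. Some $s$ lies in both, and that splitting spans $H$. Thus the set of $r$ for which some splitting spans positively and the set for which some splitting spans negatively cover $[0,1]$. They are also open and nonempty, so we may fix an $r$ in both and drop it from the notation.

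We now have $s$ and $t_1<t_2$ with $H^{t_1}$ mostly in $V_s$ and $H^{t_2}$ mostly in $W_s$. We also have $s'$ and $t_3<t_4$ with $H^{t_3}$ mostly in $W_{s'}$ and $H^{t_4}$ mostly in $V_{s'}$. Reversing $t$ if necessary, assume that $s\leq s'$. Then $H^{t_1}$ is mostly in $V_{s'}$ and $H^{t_3}$ is mostly in $W_s$, so $t_1\neq t_3$. If $t_3<t_1$, the levels $t_3<t_1<t_2$ show that $\Sigma_s$ spans $H$ twice. If $t_1<t_3$, the levels $t_1<t_3<t_4$ show that $\Sigma_{s'}$ does.
\end{proof}

\section{Building a manifold from a tree}\label{sec:build}

Let $T$, $E$ and $G$ be as in Theorem~\ref{thm:main}. The \emph{depth} of a vertex is its distance from the root, and a \emph{leaf} is a vertex with no children. In this section and the next we assume that $T$ has $m\geq2$ leaves.

\subsection{The genera}
List the leaves as $\ell_1,\dots,\ell_m$ in depth-first order. Let $d_i$ be the depth of $\ell_i$ and let $e_j$ be the depth of the last common ancestor of $\ell_j$ and $\ell_{j+1}$. Then $e_j<\min\{d_j,d_{j+1}\}$ and $E=\sum d_i-\sum e_j$. For $i<k$, the last common ancestor of $\ell_i$ and $\ell_k$ has depth $\min\{e_i,\dots,e_{k-1}\}$.

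Put $D=\max d_i$ and $c=2D+1$, and define
\begin{gather*}
a_i=c-d_i\quad(1\leq i\leq m),\qquad b_j=c-e_j\quad(1\leq j\leq m-1),\\
b_0=a_1+a_m+u,\qquad \kappa=1+\sum_{j=0}^{m-1}b_j-\sum_{i=1}^m a_i,
\end{gather*}
where $u$ is an integer. Then $\kappa+c=4D+3+E-d_1-d_m+u$. Since $D\leq E$ and $d_1,d_m\geq1$, we can choose $u\geq1$ so that $\kappa+c=G$. Let $a=\min a_i=D+1$. We have $a\geq2$ and $b_j\geq3$, and
\begin{equation}\label{eq:numbers}
\kappa+a_i=G-d_i,\qquad \kappa+b_j=G-e_j\ \ (j\geq1),\qquad \kappa+b_0>\kappa+2a>G.
\end{equation}

\subsection{The pieces}
The manifold $M$ will be a union of \emph{pieces} $N_0,\dots,N_{m-1}$ glued along closed connected surfaces $F_1,\dots,F_m$, where $F_i$ has genus $a_i$. Each $N_j$ has a Heegaard surface $H_j$ of genus $b_j$.
\begin{itemize}
\item For $j\geq1$ we have $\bdd N_j=F_j\cup F_{j+1}$, and $H_j$ separates $F_j$ from $F_{j+1}$.
\item We have $\bdd N_0=F_1\cup F_m$, and $H_0$ has both of these surfaces on one side and a handlebody on the other.
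\end{itemize}

\begin{lemma}\label{lem:build}
There is such a manifold $M$ with $\dim H_1(M)=\kappa+a$ and with
\[
d(H_j)>6G+2\quad\text{and}\quad\dim\ker\big(H_1(H_j)\to H_1(M)\big)\geq b_j-a
\]
for every $j$.
\end{lemma}

\begin{proof}
Choose $i$ with $a_i=a$. We start with $Y=F_i\times I$ and add the pieces $N_1,\dots,N_{m-1}$, working outward in both directions. We maintain the condition that, for each component $F$ of $\bdd Y$, the kernel of $H_1(F)\to H_1(Y)$ has dimension at least $g(F)-a$. It holds trivially at the start.

To add $N_j$, first attach one-handles to the appropriate component of $\bdd Y$ until its genus is $b_j$, and call the new boundary component $H_j$. The belt circles of the handles enlarge the kernel, so the kernel $K$ for $H_j$ has dimension at least $b_j-a$. It is isotropic because $H_j$ lies in the boundary. Let $a'\geq a$ be the genus required of the other boundary component of $N_j$. Choose $L\subset K$ of dimension $b_j-a'>0$, and use Lemma~\ref{lem:glue} to attach a compression body with meridians spanning $L$ and with $d(H_j)>6G+2$. The new boundary component has first homology $L^\perp/L$. Its kernel contains $K/L$, which has dimension at least $a'-a$, so the condition persists.

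At the end of this process $\bdd Y=F_1\cup F_m$. Attach $u+1$ one-handles to obtain a connected boundary $H_0$ of genus $b_0$. By duality its kernel is isotropic of dimension $b_0$. Use Lemma~\ref{lem:glue} to attach a handlebody whose meridians span this kernel, with $d(H_0)>6G+2$. This gives $M$. Kernels only grow as handles are added, so the required inequalities hold.

The product $F_i\times I$ consists of a zero-handle, $2a$ one-handles and a two-handle. This two-handle, like all the later ones, is attached along a curve that is null-homologous in the part already built. So $\dim H_1(M)$ is the total number of one-handles, namely
\[
2a+\sum_{j=i}^{m-1}(b_j-a_j)+\sum_{j=1}^{i-1}(b_j-a_{j+1})+u+1=\kappa+a.\qedhere
\]
\end{proof}

\subsection{The surfaces}
Fix $M$ as in Lemma~\ref{lem:build}. For each $i$ we define a generalized splitting. Replace $F_i$ by a block $F_i\times I$ and split this block by the double of $F_i$, with the handlebody as its lower side. Split each $N_j$ by $H_j$. The lower side of $H_j$ is the one containing $F_j$ if $j\geq i$, the one containing $F_{j+1}$ if $1\leq j<i$, and the one containing $F_1\cup F_m$ if $j=0$. Let $S_i$ be the amalgamation. By \eqref{eq:genus} and \eqref{eq:numbers},
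\[
g(S_i)=\kappa+a_i=G-d_i.
\]

\section{Heegaard surfaces of low genus}\label{sec:classify}

In this section we show that the surfaces $S_i$ account for all of $\HT_G(M)$. The approach is that of Kobayashi and Qiu~\cite{KQ} for two pieces, and the sweep-out argument in Lemma~\ref{lem:strong} is adapted from~\cite{BSS}.

\begin{lemma}\label{lem:incomp}
The manifold $M$ is hyperbolic. The surfaces $F_i$ are incompressible, and every closed connected incompressible surface in $M$ of genus at most $G$ is isotopic to one of them.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:known}(1), $M$ is irreducible and each $F_i$ is incompressible. Isotope a closed connected incompressible surface of genus at most $G$ to meet $\bigcup F_i$ minimally. If the intersection were nonempty, it would cut the surface into incompressible surfaces in the pieces, none boundary parallel and each with $2-\chi\leq2G$. This contradicts Theorem~\ref{thm:known}(2). So the surface lies in one piece, where it is boundary parallel by the same theorem.

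In particular $M$ is Haken and contains no incompressible torus. If it were Seifert fibered, the $F_i$ would be horizontal and the pieces would be $I$-bundles. This is impossible, since by Theorem~\ref{thm:known}(2) no piece contains an essential annulus. So $M$ is hyperbolic by Thurston's theorem~\cite{Th}.
\end{proof}

\begin{lemma}\label{lem:strong}
Cut $M$ along some, possibly none, of the $F_i$, and let $X$ be a resulting component that contains at least two pieces. Then $X$ has no strongly irreducible Heegaard surface of genus at most $G$.
\end{lemma}

\begin{proof}
Let $\mathcal{F}$ be the union of the $F_i$ in the interior of $X$. No piece is a product, so no component of $\mathcal{F}$ is boundary parallel in $X$. A closed incompressible surface in a compression body is parallel into its negative boundary. Hence every Heegaard surface for $X$ meets every component of $\mathcal{F}$.

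Suppose that $X=V\cup_\Sigma W$ is strongly irreducible, of genus at most $G$, and transverse to $\mathcal{F}$. Give a piece $N\subset X$ the label $V$ if $\Sigma\cap\operatorname{int}N$ contains a curve that is essential in $\Sigma$ and bounds a disk in $V$. Define the label $W$ in the same way.

\medskip
\textbf{Claim:} Every piece in $X$ has a label.

\medskip
Suppose that $N$ has none. If a curve of $\Sigma\cap\bdd N$ is inessential in $\bdd N$, take an innermost one. It bounds a disk in $V$ or $W$, so it must also bound a disk in $\Sigma$. As $X$ is irreducible, an isotopy of $\Sigma$ replaces the second disk by a parallel copy of the first and removes the curve. The surface changes only in a disk, so $N$ still has no label. We may therefore assume that all curves of $\Sigma\cap\bdd N$ are essential in $\bdd N$, and hence in $\Sigma$.

A compressing disk for $\Sigma\cap N$ in $N$ would now give $N$ a label. So each component of $\Sigma\cap N$ is incompressible, has nonempty boundary, and satisfies $2-\chi\leq2G$. By Theorem~\ref{thm:known}(2) they are all boundary parallel. Then $\Sigma$ can be isotoped off $N$, and so off a component of $\mathcal{F}$. This contradiction proves the claim.

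\medskip
By strong irreducibility, two different pieces cannot carry different labels. There are at least two pieces, so all of them carry one and the same label.

Sweep out $X$ by surfaces $\Sigma_s$ running from a spine of $V$ to a spine of $W$, in general position with respect to $\mathcal{F}$. Small meridians of the spines show that the common label is $V$ at the start and $W$ at the end. It can change only when $\Sigma_s$ passes a tangency with $\mathcal{F}$. Two pieces meet at the point of tangency. Let $N$ be the one toward which $\Sigma_s$ is moving there. Up to isotopy in $\Sigma$, the subsurface $\Sigma_s\cap N$ only grows as $s$ passes the tangency. So if $N$ has the label $V$ before, it has that label afterward. The label therefore never changes from $V$ to $W$, which is a contradiction.
\end{proof}

\begin{thm}\label{thm:classify}
Every Heegaard surface of $M$ of genus at most $G$ is isotopic to some $S_i$ or to a stabilization of some $S_i$.
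\end{thm}

\begin{proof}
It suffices to consider an unstabilized surface $\Sigma$. Write it as an amalgamation using Theorem~\ref{thm:untel}. By Lemma~\ref{lem:incomp} we may assume that the thin surfaces are parallel copies of the $F_i$. By Lemma~\ref{lem:strong} every $F_i$ occurs. So the blocks are the pieces $N_j$ together with some products $F_i\times I$. The thick surface of $N_j$ is $H_j$ by Theorem~\ref{thm:known}(3), and the thick surface of a product block is the double of $F_i$ by~\cite{ST1}.

Suppose that there is no product block. For $j\geq1$ the surface $H_j$ separates the two boundary components of $N_j$. Following the upper and lower sides along $N_1,\dots,N_{m-1}$, we find that one of $F_1$ and $F_m$ lies on the upper side of $H_0$ and the other on its lower side. This is false, so there is at least one product block.

By \eqref{eq:genus}, the genus of $\Sigma$ is $\kappa$ plus a term $a_i\geq a$ for each product block $F_i\times I$. As $\kappa+2a>G$, there is exactly one such block. The generalized splitting is then the one defining $S_i$, up to exchanging all upper and lower sides.
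\end{proof}

\section{Stable genera and the shape of the tree}\label{sec:stable}

\begin{thm}\label{thm:stable}
For $i<k$, the stable genus of $S_i$ and $S_k$ is
\[
G-\min\{e_i,\dots,e_{k-1}\}.
\]
\end{thm}

\begin{proof}
For $1\leq j\leq m-1$, the generalized splittings defining $S_j$ and $S_{j+1}$ agree outside $N_j$ and the collars of its boundary. In each of them, first amalgamate $H_j$ with the adjacent double. By Lemma~\ref{lem:double}, both results stabilize to the double of $H_j$, with the handlebody as the lower side. So $S_j$ and $S_{j+1}$ have a common stabilization of genus
\[
g(S_j)+b_j-a_j=\kappa+b_j=G-e_j.
\]
Applying this for $j=i,\dots,k-1$ gives the upper bound.

For the lower bound, suppose that $S_i$ and $S_k$ have isotopic stabilizations of genus $g\leq G$. Order the sides of each as in its amalgamation. Lemma~\ref{lem:amalspan} tells us in which direction each can be made to span each $H_j$. If the isotopy relates opposite directions for some $H_j$, then Theorem~\ref{thm:twice} gives a splitting of genus $g$ that spans $H_j$ twice. Theorem~\ref{thm:link} and Lemma~\ref{lem:build} then give
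\begin{equation}\label{eq:lower}
g\geq(\kappa+a)+(b_j-a)=\kappa+b_j.
\end{equation}

\textbf{Case 1:} The isotopy reverses the order of the sides. The lower side of $H_0$ is the same for $S_i$ and $S_k$, so \eqref{eq:lower} holds for $j=0$. By \eqref{eq:numbers} this contradicts $g\leq G$.

\textbf{Case 2:} The isotopy preserves the order of the sides. For each $j$ with $i\leq j<k$, the lower side of $H_j$ for $S_i$ is its upper side for $S_k$. So \eqref{eq:lower} gives $g\geq G-e_j$ for all these $j$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $T$ has one leaf, take a closed manifold with a Heegaard surface of genus $G-E$ and distance greater than $2G$. It is hyperbolic by~\cite{He} and geometrization. By Theorem~\ref{thm:known}(3), $\HT_G(M)$ is a path with $E$ edges, rooted at one end.

Otherwise take $M$ from Lemma~\ref{lem:build}. It is hyperbolic by Lemma~\ref{lem:incomp}. For $0\leq n\leq d_i$, let $S_i(n)$ be the stabilization of $S_i$ of genus $G-n$, and let $\ell_i(n)$ be the vertex of depth $n$ on the path from the root to $\ell_i$. By Theorem~\ref{thm:classify}, every vertex of $\HT_G(M)$ is some $S_i(n)$. By Theorem~\ref{thm:stable}, for $i<k$ the surfaces $S_i(n)$ and $S_k(n)$ are isotopic exactly when $n\leq\min\{e_i,\dots,e_{k-1}\}$. This is also the condition for $\ell_i(n)=\ell_k(n)$. So $S_i(n)\mapsto\ell_i(n)$ is a well defined bijection. It carries the stabilization of a surface to the parent of the corresponding vertex, and is therefore an isomorphism of rooted trees.
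\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:forest}]
A closed orientable hyperbolic 3-manifold has finitely many isotopy classes of Heegaard surfaces of each genus~\cite{Li}. Conversely, given a nonempty finite rooted forest, join its roots to a new root. Theorem~\ref{thm:main} realizes the resulting tree as $\HT_G(M)$, and the forest is then $\HT_{G-1}(M)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ultra}]
Let $T$ have a vertex $(B,n)$ for each integer $n$ with $0\leq n\leq\max\rho$ and each closed $\rho$-ball $B$ of radius $n$. Join $(B,n)$ to $(B',n+1)$ when $B\subset B'$. The leaves of $T$ are the $m$ points, all at the same depth, and the paths from $i$ and $k$ meet after $\rho(i,k)$ steps. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} A. Abrams and S. Schleimer, \emph{Distances of Heegaard splittings}, Geom. Topol. 9 (2005).

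\bibitem{Ba} D. Bachman, \emph{Stabilizing and destabilizing Heegaard splittings of sufficiently complicated 3-manifolds}, Math. Ann. 355 (2013).

\bibitem{BSS} D. Bachman, S. Schleimer and E. Sedgwick, \emph{Sweepouts of amalgamated 3-manifolds}, Algebr. Geom. Topol. 6 (2006).

\bibitem{BO} F. Bonahon and J.-P. Otal, \emph{Scindements de Heegaard des espaces lenticulaires}, Ann. Sci. \'Ecole Norm. Sup. 16 (1983).

\bibitem{CG} A. Casson and C. Gordon, \emph{Reducing Heegaard splittings}, Topology Appl. 27 (1987).

\bibitem{Ce} J. Cerf, \emph{La stratification naturelle des espaces de fonctions diff\'erentiables r\'eelles et le th\'eor\`eme de la pseudo-isotopie}, Publ. Math. IH\'ES 39 (1970).

\bibitem{Ha} K. Hartshorn, \emph{Heegaard splittings of Haken manifolds have bounded distance}, Pacific J. Math. 204 (2002).

\bibitem{HTT} J. Hass, A. Thompson and W. Thurston, \emph{Stabilization of Heegaard splittings}, Geom. Topol. 13 (2009).

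\bibitem{He} J. Hempel, \emph{3-manifolds as viewed from the curve complex}, Topology 40 (2001).

\bibitem{J1} J. Johnson, \emph{Bounding the stable genera of Heegaard splittings from below}, J. Topol. 3 (2010).

\bibitem{J2} J. Johnson, \emph{An upper bound on common stabilizations of Heegaard splittings}, arXiv:1107.2127.

\bibitem{JT} J. Johnson and M. Tomova, \emph{Flipping bridge surfaces and bounds on the stable bridge number}, Algebr. Geom. Topol. 11 (2011).

\bibitem{KQ} T. Kobayashi and R. Qiu, \emph{The amalgamation of high distance Heegaard splittings is always efficient}, Math. Ann. 341 (2008).

\bibitem{La} M. Lackenby, \emph{An algorithm to determine the Heegaard genus of simple 3-manifolds}, Algebr. Geom. Topol. 8 (2008).

\bibitem{Li} T. Li, \emph{Heegaard surfaces and measured laminations, I: the Waldhausen conjecture}, Invent. Math. 167 (2007).

\bibitem{MS} Y. Moriah and E. Sedgwick, \emph{The Heegaard structure of Dehn filled manifolds}, Geom. Topol. Monogr. 12 (2007).

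\bibitem{Re} K. Reidemeister, \emph{Zur dreidimensionalen Topologie}, Abh. Math. Sem. Univ. Hamburg 9 (1933).

\bibitem{Sch} M. Scharlemann, \emph{Proximity in the curve complex: boundary reduction and bicompressible surfaces}, Pacific J. Math. 228 (2006).

\bibitem{ST1} M. Scharlemann and A. Thompson, \emph{Heegaard splittings of (surface)$\times I$ are standard}, Math. Ann. 295 (1993).

\bibitem{ST2} M. Scharlemann and A. Thompson, \emph{Thin position for 3-manifolds}, Contemp. Math. 164 (1994).

\bibitem{STo} M. Scharlemann and M. Tomova, \emph{Alternate Heegaard genus bounds distance}, Geom. Topol. 10 (2006).

\bibitem{Sc1} J. Schultens, \emph{The classification of Heegaard splittings for (compact orientable surface)$\times S^1$}, Proc. London Math. Soc. 67 (1993).

\bibitem{Sc2} J. Schultens, \emph{The stabilization problem for Heegaard splittings of Seifert fibered spaces}, Topology Appl. 73 (1996).

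\bibitem{Se} E. Sedgwick, \emph{An infinite collection of Heegaard splittings that are equivalent after one stabilization}, Math. Ann. 308 (1997).

\bibitem{Si} J. Singer, \emph{Three-dimensional manifolds and their Heegaard diagrams}, Trans. Amer. Math. Soc. 35 (1933).

\bibitem{Ta} K. Takao, \emph{A refinement of Johnson's bounding for the stable genera of Heegaard splittings}, Osaka J. Math. 48 (2011).

\bibitem{Th} W. Thurston, \emph{Three dimensional manifolds, Kleinian groups and hyperbolic geometry}, Bull. Amer. Math. Soc. 6 (1982).

\bibitem{Wa} F. Waldhausen, \emph{Heegaard-Zerlegungen der 3-Sph\"are}, Topology 7 (1968).

\end{thebibliography}

\end{document}
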